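\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Power-Down Scheduling of Short Jobs is Quasi-Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider preemptive scheduling of $n$ jobs with time windows on $m$ identical machines that can be switched off.
A powered machine consumes one unit of energy per time slot, and every wake-up has a fixed price.
How hard is it to minimize the total energy?
Polynomial-time algorithms are known for one machine and for unit jobs.
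Bidlingmaier (2026) proved NP-hardness for binary input and left open two questions: strong NP-hardness, and the complexity for jobs of size one or two.
We settle both.
For jobs of bounded size, the problem is solvable in time $n^{O(\log n)}$ on any number of machines.
Under the Exponential Time Hypothesis, time $n^{o(\log n)}$ is impossible already for sizes one and two.
For arbitrary sizes, the problem is strongly NP-hard, but it is solvable in pseudopolynomial time for every fixed~$m$.

Our algorithms build on an idea of Megow and Zondervan (2026): schedules without priority swaps have small separators.
On few machines, the separators consist of $O(m)$ jobs.
For short jobs, we find separators of $O(\log n)$ time slots whose two sides have short descriptions.
The lower bound shows that jobs of size two can enforce $\Omega(\log n)$ independent constraints along the whole time horizon.
\end{abstract}

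\section{Introduction}

An idle machine saves energy by going to sleep, but waking it up again is expensive.
When jobs have some slack, a scheduler can arrange them so that the machines work in few long stretches.
Can the best such arrangement be found efficiently?

In \emph{power-down scheduling}, we are given $m$ identical machines and $n$ jobs, each with an integer size and a window of time slots.
A job must be processed in as many distinct slots of its window as its size prescribes.
It may be preempted and may change machines.
All machines are initially asleep.
A machine costs one unit of energy for each slot in which it is powered, and $q$ units for each wake-up.
We look for a feasible schedule of minimum energy.

Irani, Shukla, and Gupta~\cite{ISG} introduced the problem on one machine.
Baptiste~\cite{Bap} solved this case for unit jobs.
Baptiste, Chrobak, and D\"urr~\cite{BCD} solved it for arbitrary sizes and asked about parallel machines, where Demaine et al.~\cite{DGHSZ} had given a polynomial-time algorithm for unit jobs.
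The obstacle for longer jobs is that a job cannot run in parallel with itself~\cite{AGKK}.
Recently, Bidlingmaier~\cite{Bid} proved NP-hardness on two machines, using jobs of exponential size.
That paper leaves open whether the problem is strongly NP-hard, and what happens if every job has size one or two.

We answer both questions.
The problem is strongly NP-hard.
Its restriction to sizes one and two is neither polynomial-time solvable nor NP-hard, unless the Exponential Time Hypothesis (ETH) fails.

\subsection{Our Results and Techniques}

Let $p$ denote the largest job size, or $2$ if all jobs have size one.
All running times omit a factor polynomial in the input length.
Our main theorem determines the complexity for short jobs.

\begin{theorem}\label{thm:short}
Power-down scheduling can be solved in time $(np)^{O(p^2\log(np))}$, which is $n^{O(\log n)}$ for every fixed~$p$.
Unless ETH fails, it cannot be solved in time $n^{o(\log n)}$, even if $q=1$ and every job has size one or two.
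\end{theorem}

For arbitrary sizes, the complexity is governed by the number of machines.

\begin{theorem}\label{thm:long}
Power-down scheduling is strongly NP-hard, even if $q=1$.
It can be solved in time $(np)^{O(m)}$.
Unless ETH fails, there is a constant $\gamma>0$ such that for no fixed $m\ge6$ can it be solved in time $O((np)^{\gamma m})$.
\end{theorem}

Our starting point is the work of Megow and Zondervan~\cite{MZ} on eliminating migration.
They refine the canonical schedules of Kalyanasundaram and Pruhs~\cite{KP} and show that the jobs running at the two ends of a pause separate what happens during the pause from the rest of the schedule.
They use these separators to color the conflict graph of a given schedule.
We use separators of this kind to search for an unknown optimal schedule by dynamic programming.
For this purpose, a small separator is not enough: the set of jobs on each side must also have a short description.
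We therefore give priority by deadlines, which are known in advance.
A variant of the pause argument then yields separators of $3m+1$ jobs and the algorithm of Theorem~\ref{thm:long} (Section~\ref{sec:few}).

When $m$ is large, these separators are too big to enumerate, and we separate by time slots instead.
Suppose that a job has been released and that $p$ slots containing jobs of lower priority have passed.
Either the job is finished, or it has waited in one of these slots and is confined from then on to the slots of a job that overtook it.
We maintain such a group of $p$ slots at every priority level, narrowing it as the level changes.
A weight argument shows that $O(p\log(np))$ changes suffice (Section~\ref{sec:frames}).
This bounds both the size of the separator and the length of its description (Sections~\ref{sec:cuts} and~\ref{sec:decomposition}).

The lower bounds come from one reduction with two choices of jobs (Section~\ref{sec:lower}).
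We give each slot one of $D$ types and force many idle machines in the slots of type at least $\ell$, for every~$\ell$.
Long jobs enforce these $D$ constraints in an instance of polynomial size.
Jobs of size two enforce them if the types are interleaved like the marks on a ruler, which stretches the horizon by a factor $2^{O(D)}$.

\paragraph{Consequences and extensions}
The separators do not depend on the objective.
For jobs of bounded size, they also give exact quasi-polynomial algorithms for active time and for weighted preemptive throughput on any number of machines (Section~\ref{sec:extensions}).

\subsection{Further Related Work}

Antoniadis, Garg, Kumar, and Kumar~\cite{AGKK} gave the first constant-factor approximation for power-down scheduling on parallel machines, with ratio $3+\varepsilon$.
Antoniadis, Kumar, and Kumar~\cite{AKK} improved the ratio to $2+\varepsilon$.
Irani and Pruhs~\cite{IP} survey the earlier work on power management.

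Subproblems given by a time interval and a deadline threshold appear already in the dynamic programs of~\cite{Bap,BCD,DGHSZ}, and ours generalize them.
Decomposing a schedule into intervals whose job sets have short descriptions is also the approach of a recent algorithm for unit jobs with precedence constraints on three machines~\cite{OAI}.

Our reduction extends that of Bidlingmaier~\cite{Bid}, in which blocks between fully loaded slots represent the items of a Subset Sum instance.
Cao et al.~\cite{CFLMRU} use covering constraints on prefix sums, similar to ours, to prove NP-hardness of nested active-time scheduling.

\section{Preliminaries and Dynamic Programming}

Slots are positive integers, and intervals are intervals of integers.
The jobs $J=\{1,\dots,n\}$ have sizes $p_j\ge1$ and windows $[r_j,d_j]$.
They are numbered so that $d_1\le\dots\le d_n$.
Let $P\coloneqq\sum_jp_j$.
A \emph{schedule} consists of sets $S_t\subseteq J$ with $|S_t|\le m$ such that each job~$j$ lies in $S_t$ for exactly $p_j$ slots~$t$, all within its window.
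These are the \emph{slots of~$j$}, and $|S_t|$ is the \emph{load} of slot~$t$.

A \emph{profile} specifies the number $y_t\in\{0,\dots,m\}$ of powered machines in each slot.
It is \emph{feasible} if some schedule has $|S_t|\le y_t$ for all~$t$.
A maximum flow computation decides this and finds the schedule~\cite{Horn}.
Since jobs may migrate, it is best to power the machines $1,\dots,y_t$ in slot~$t$.
With $y_0\coloneqq0$, the energy is then
\[
  \sum_t \bigl(y_t+q\cdot\max\{0,y_t-y_{t-1}\}\bigr).
\]
We assume that the instance is feasible and that $m\le n$.
A standard shifting argument, given in Appendix~\ref{app:horizon}, bounds the number of relevant slots.

\begin{lemma}\label{lem:horizon}
In time polynomial in $n$ and $p$, power-down scheduling reduces to finding a feasible profile that minimizes $\sum_{t=1}^T c_t(y_{t-1},y_t)$ for given functions~$c_t$.
The new instance has the same machines and job sizes, and all its windows lie in $[1,T]$, where $T=O(n^2p)$.
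\end{lemma}

We work with this form of the problem until the end of Section~\ref{sec:separators}.

\subsection{Canonical Schedules}

We exclude the priority swaps of~\cite{KP,MZ}, with priorities given by deadlines and applied from the release date on.

\begin{definition}\label{def:canonical}
Job~$i$ \emph{waits} at slot~$u$ if $r_i\le u$, $i\notin S_u$, and $i$ has a slot after~$u$.
A schedule is \emph{canonical} if the following holds for all jobs $i<j$: whenever $i$ waits at a slot~$u$ of~$j$, every slot of~$i$ after~$u$ is also a slot of~$j$.
\end{definition}

\begin{lemma}\label{lem:canonical}
For every schedule, there is a canonical schedule with the same loads.
\end{lemma}
\begin{proof}
Among the schedules with these loads, take one that maximizes $\sum_t\sum_{j\in S_t}jt$.
Suppose that $i<j$, that $i$ waits at a slot~$u$ of~$j$, and that $t>u$ is a slot of~$i$ but not of~$j$.
Move $i$ from $t$ to $u$, and move $j$ from $u$ to~$t$.
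The windows are respected, since $r_i\le u<t\le d_i\le d_j$.
The loads are unchanged and the sum grows by $(j-i)(t-u)>0$, a contradiction.
\end{proof}

\subsection{States and Decompositions}

Both algorithms use the same dynamic program.
A subproblem consists of an interval, an amount of work for each job, and a record of the capacity borrowed from or lent to other subproblems.

\begin{definition}
A \emph{state} is a triple $(I,\alpha,\delta)$, where $I\subseteq[1,T]$ is a possibly empty interval, $\alpha\in\ZZ_{\ge0}^J$, and $\delta\in\ZZ^T$.
A function $y\colon I\to\{0,\dots,m\}$, extended by zero outside~$I$, is a \emph{valid profile} for the state if each job~$j$ can be given $\alpha_j$ distinct slots of its window so that every slot~$t$ receives at most $y_t+\delta_t$ jobs.
\end{definition}

The valid profiles of the \emph{root state} $([1,T],(p_j)_{j\in J},0)$ are exactly the feasible profiles.
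The \emph{size} of a state is $|I|+\sum_j\alpha_j$.
A state $(I,\alpha,\delta)$ \emph{splits} into two or three states $(I^i,\alpha^i,\delta^i)$ of positive size if
\begin{enumerate}
\item[(1)] the intervals $I^i$ partition $I$, $\sum_i\alpha^i=\alpha$, and $\sum_i\delta^i=\delta$, and
\item[(2)] the vectors $\alpha^i$ have pairwise disjoint supports, or all $\delta^i$ are zero.
\end{enumerate}
Concatenating valid profiles of the parts gives a valid profile of the whole.
Indeed, the capacities add up by~(1).
By~(2), no job receives a slot twice, since a part with $\delta^i=0$ uses only slots of~$I^i$.

A \emph{decomposition} of a profile~$y$ is a tree of states whose root is the root state and in which every inner state splits into its children.
Every leaf $(I,\alpha,\delta)$ must have $|I|\le1$, and the restriction of $y$ to~$I$ must be valid for it.

\begin{lemma}\label{lem:dp}
Given a family $\cF$ that contains all states of some decomposition of an optimal profile, an optimal profile can be computed in time polynomial in $|\cF|$, $n$, and~$T$.
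\end{lemma}
\begin{proof}
The \emph{inner cost} of a profile on~$I$ is the sum of $c_t(y_{t-1},y_t)$ over all $t$ with $t-1,t\in I$.
For each state of~$\cF$ and each choice of values at the two ends of its interval, we store the valid profile of least inner cost found so far.
For an empty interval, there is a single entry.
We process the states by increasing size.
If $|I|\le1$, we test all profiles by maximum flow.
Otherwise, we try all splits into states of~$\cF$ and all concatenations of their stored profiles.

Let $y^*$ be the optimal profile in the statement.
The inner cost of a concatenation is the sum of the inner costs of its parts, plus terms that depend only on their end values.
By induction, every state $(I,\alpha,\delta)$ of the decomposition therefore stores a profile with the same end values as the restriction of $y^*$ to~$I$, and with no larger inner cost.
Hence, the best profile stored for the root state is optimal.
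\end{proof}

\section{Separators in Canonical Schedules}\label{sec:separators}

This section proves the upper bounds in Theorems~\ref{thm:short} and~\ref{thm:long}.
We fix an optimal profile~$y^*$ and, by Lemma~\ref{lem:canonical}, a canonical schedule with $|S_t|\le y^*_t$ for all~$t$.
By Lemma~\ref{lem:dp}, it suffices to decompose $y^*$ into states from a small family that can be listed without knowing the schedule.

\subsection{Few Machines}\label{sec:few}

Set $S_0\coloneqq S_{T+1}\coloneqq\emptyset$.
For $0\le a<b\le T+1$, let $k(a,b)$ be the $(m+1)$-th largest job with a slot in the open interval $(a,b)$.
If there are at most $m$ such jobs, let $k(a,b)\coloneqq1$.
This value cannot increase when the interval shrinks.
We call $(a,b)$ \emph{clear} if no job $j<k(a,b)$ waits at $a$ or at~$b$.
In particular, $(0,T+1)$ is clear.
We split a clear interval at a slot after which a job of low priority stops running.

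\begin{lemma}\label{lem:clear}
Every nonempty clear interval $(a,b)$ contains a slot~$t$ such that $(a,t)$ and $(t,b)$ are clear.
\end{lemma}
\begin{proof}
Let $k\coloneqq k(a,b)$.
It suffices to find $t\in(a,b)$ at which no job $j<k$ waits.
If $k=1$, any slot will do.
Otherwise, $m+1$ jobs $z\ge k$ have a slot in $(a,b)$, so one of them is not in~$S_b$.
Let $t$ be the last slot of this job~$z$ before~$b$.
Suppose that $j<k$ waits at~$t$.
By canonicity, all later slots of $j$ are slots of~$z$, so none of them lies in $(t,b]$.
Then $j$ waits at~$b$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:long}]
To an interval~$I$, assign the state $(I,\alpha,0)$, where $\alpha_j$ is the number of slots of $j$ in~$I$.
The restriction of $y^*$ is valid for this state.
Starting from $(0,T+1)$, split every clear interval $(a,b)$ with at least two slots into $(a,t)$, $\{t\}$, and $(t,b)$ by Lemma~\ref{lem:clear}, omitting empty parts.
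This gives a decomposition of~$y^*$.

Consider a clear interval $(a,b)$ and let $k\coloneqq k(a,b)$.
Let $Z$ consist of $S_a$, $S_b$, and the jobs $j\ge k$ with a slot in $(a,b)$.
Then $|Z|\le3m+1$.
A job $j<k$ outside~$Z$ neither runs nor waits at $a$ or~$b$.
Thus, for $j\notin Z$, we have $\alpha_j=p_j$ if $j<k$ and $a<r_j<b$, and $\alpha_j=0$ otherwise.
The state is therefore determined by $a$, $b$, $k$, $Z$, and the values of $\alpha$ on~$Z$.
The state of a single slot~$t$ is determined by $t$ and~$S_t$.
There are $T^2(np)^{O(m)}$ such descriptions, so Lemma~\ref{lem:dp} gives the claimed running time.
\end{proof}

\subsection{Nested Frames}\label{sec:frames}

For short jobs, we need a combinatorial fact that does not involve schedules.
Let slots $u_1<\dots<u_p$ be \emph{present}, and insert the other slots of $[u_1,u_p]$ one at a time in a prescribed order.
At any moment, a \emph{frame} is a set of $p$ slots that are consecutive among the present slots.
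Its \emph{span} is the interval from its first to its last slot.
Inserting~$t$ \emph{destroys} every frame~$F$ whose span contains~$t$.
The \emph{left child} and the \emph{right child} of~$F$ are the frames obtained from $F\cup\{t\}$ by deleting its last and its first slot, respectively.
Their spans lie within the span of~$F$.

\begin{lemma}\label{lem:frames}
There are frames $F_0=\{u_1,\dots,u_p\},F_1,\dots,F_h$ with $h\le p\ln T$ such that each is a child of its predecessor and $F_h$ is never destroyed.
\end{lemma}
\begin{proof}
Give $F_0$ weight~$1$.
Suppose that inserting~$t$ destroys the frames $G_1,\dots,G_c$, listed from left to right.
Each of them contains both present neighbors of~$t$, so $1\le c\le p-1$.
The right child of $G_i$ is the left child of $G_{i+1}$.
Hence, there are $c+1$ children, and they are exactly the new frames.

Let $G_s$ have the largest weight among the destroyed frames.
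Declare $G_i$ to be the parent of its left child if $i\le s$, and of its right child if $i\ge s$.
Every new frame gets exactly one parent, and $G_s$ is a parent twice.
Give each new frame $1-1/p$ times the weight of its parent.
If the destroyed frames have total weight~$W$, then the new frames have total weight at least
\[
  \Bigl(1-\frac1p\Bigr)\Bigl(W+\frac{W}{p-1}\Bigr)=W.
\]
Thus, the total weight never decreases.
At most $T$ frames remain at the end, so one of them has weight at least $1/T$.
If it has $h$ ancestors, its weight is $(1-1/p)^h\le e^{-h/p}$.
Therefore, $h\le p\ln T$.
\end{proof}

\subsection{Cuts with Short Descriptions}\label{sec:cuts}

Let $\pi(t)\coloneqq\max S_t$, with $\pi(t)\coloneqq0$ if $S_t=\emptyset$.
For $k\ge1$, a slot~$t$ is \emph{$k$-high} if $\pi(t)\ge k$.
Set
\[
  w\coloneqq p\,(p+\lceil p\ln T\rceil).
\]
A \emph{staircase} is a function $\varphi\colon J\to[0,T]$ for which $J$ can be partitioned into at most $w$ intervals, on each of which $\varphi$ is constant.
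We assign a job~$j$ to one side of a cut by comparing $r_j$ with $\varphi(j)$.

\begin{definition}\label{def:cut}
A \emph{$k$-cut} at $g\in[0,T]$ consists of a staircase~$\varphi$ and a set~$M$ of at most $w$ slots such that every job $j<k$ satisfies the following.
\begin{enumerate}
\item[(C1)] If $r_j\le\varphi(j)$, then all slots of $j$ lie in $[1,g]\cup M$. Otherwise, they lie in $(g,T]\cup M$.
\item[(C2)] We have $\varphi(j)\le g$, and at most $p$ slots $t\in[\varphi(j),g]$ have $\pi(t)>j$.
\end{enumerate}
\end{definition}

A $k$-cut is also a $k'$-cut for every $k'\le k$.
For $g\in\{0,T\}$, the constant staircase $\varphi\equiv g$ and $M=\emptyset$ form an $(n+1)$-cut.
The next lemma finds a cut within any $p$ consecutive $k$-high slots.

\begin{lemma}[Cut lemma]\label{lem:cut}
Let $u_1<\dots<u_p$ be $k$-high slots, and suppose that $[u_1,u_p]$ contains no other $k$-high slot.
Then there is a $k$-cut $(\varphi,M)$ at some~$g$ such that $u_1\le\varphi(j)\le g<u_p$ for all jobs~$j$.
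\end{lemma}
\begin{proof}
Insert the other slots of $[u_1,u_p]$ in order of nonincreasing~$\pi$, and let $F_0,\dots,F_h$ be the frames of Lemma~\ref{lem:frames}.
For $i<h$, let $k_i$ be the $\pi$-value of the slot whose insertion destroys~$F_i$.
With $k_{-1}\coloneqq k$ and $k_h\coloneqq0$, we have $k_{-1}\ge k_0\ge\dots\ge k_h$.
By the insertion order, for $0\le i\le h$,
\begin{equation}\label{eq:frame}
  \pi(t)\ge k_{i-1}\ \text{ for } t\in F_i,
  \qquad
  \pi(t)\le k_i\ \text{ for all other $t$ in the span of $F_i$}.
\end{equation}
For $i=h$, the second statement is vacuous, since $F_h$ is never destroyed.

Set $g\coloneqq\min F_h$.
It lies in the span of every~$F_i$, and $g<u_p$ because $p\ge2$.
Set $\varphi(j)\coloneqq\min F_i$ for $k_i<j\le k_{i-1}$, and $\varphi(j)\coloneqq u_1$ for $j>k$.
This is a staircase with at most $h+1\le w$ pieces, and $u_1\le\varphi(j)\le g$.
Let $M$ consist of all slots of the jobs $\pi(u)$, where $u\in F_0\cup\dots\cup F_h$ and $S_u\ne\emptyset$.
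The frames contain at most $p+h$ slots in total, so $|M|\le p(p+h)\le w$.
Note that $M$ contains every slot of these frames that has positive load.

Fix a job $j<k$, and let $i$ satisfy $k_i<j\le k_{i-1}$.
By~\eqref{eq:frame}, a slot~$t$ in the span of $F_i$ has $\pi(t)\ge j$ only if $t\in F_i$.
This proves~(C2).
It also shows that every slot of~$j$ in this span belongs to~$M$.

If $r_j>\varphi(j)=\min F_i$, then the remaining slots of~$j$ lie after the span, and hence after~$g$.
Now let $r_j\le\min F_i$, and suppose that $j$ has a slot $t>\max F_i$ with $t\notin M$.
Since $j$ has at most $p$ slots, there is a slot $u\in F_i$ with $j\notin S_u$.
Then $j$ waits at~$u$, and $\pi(u)>j$ by~\eqref{eq:frame}.
By canonicity, $t$ is a slot of the job $\pi(u)$, so $t\in M$.
This contradiction proves~(C1).
\end{proof}

\subsection{The Decomposition for Short Jobs}\label{sec:decomposition}

For an interval~$I$ and a set $U\subseteq J$, let $\sigma(I,U)$ be the state $(I,\alpha,\delta)$ with
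\[
  \alpha_j\coloneqq\begin{cases}p_j&\text{if }j\in U,\\0&\text{if }j\notin U,\end{cases}
  \qquad
  \delta_t\coloneqq\begin{cases}-|S_t\setminus U|&\text{if }t\in I,\\|S_t\cap U|&\text{if }t\notin I.\end{cases}
\]
The restriction of $y^*$ to~$I$ is valid for this state, and $\sigma([1,T],J)$ is the root state.
Observe that $\delta_t$ equals $|S_t\cap U|$, minus $|S_t|$ if $t\in I$.
Hence, if $I$ is partitioned into intervals $I^1,I^2$ and $U$ into sets $U^1,U^2$, then $\sigma(I,U)$ splits into $\sigma(I^1,U^1)$ and $\sigma(I^2,U^2)$, provided that both have positive size.
We call the support of~$\delta$ the \emph{boundary} of the state.

A \emph{region} consists of a nonempty interval $I=(a,b]$, a number $k\in[1,n+1]$, and $k$-cuts $(\varphi_a,M_a)$ at~$a$ and $(\varphi_b,M_b)$ at~$b$, such that $I$ contains at most $3p$ slots that are $k$-high.
Its state is $\sigma(I,U)$, where
\begin{equation}\label{eq:U}
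  U\coloneqq\{j<k\mid\varphi_a(j)<r_j\le\varphi_b(j)\}.
\end{equation}

\begin{lemma}\label{lem:boundary}
The state of a region has a boundary of at most $2w+3p$ slots.
\end{lemma}
\begin{proof}
Let $t\notin M_a\cup M_b$.
By~(C1), a job $j<k$ in $S_t$ belongs to~$U$ if and only if $t\in I$.
Thus, $\delta_t\neq0$ is possible only if $t\in I$ and $t$ is $k$-high.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:short}]
The root state belongs to the region with $a=0$, $b=T$, $k=n+1$, and the two constant staircases.
We decompose a region according to three cases.

\emph{Case 1:} $k=1$.
Then $U=\emptyset$, and at most $3p$ slots of~$I$ have positive load.
We repeatedly split $I$ into two intervals until only single slots remain.
All resulting states $\sigma(I',\emptyset)$ have a boundary of at most $3p$ slots.

\emph{Case 2:} $k>1$ and fewer than $2p$ slots of~$I$ are $k$-high.
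Job $k-1$ has at most $p$ slots, so replacing $k$ by $k-1$ gives a region again.
If $k-1\notin U$, its state is unchanged.
Otherwise, the old state splits into the new state and the leaf $\sigma(\emptyset,\{k-1\})$, whose boundary has at most $p$ slots.

\emph{Case 3:} $k>1$ and at least $2p$ slots of~$I$ are $k$-high.
Apply Lemma~\ref{lem:cut} to the first $p$ of them, $u_1<\dots<u_p$, to obtain a $k$-cut $(\varphi,M)$ at some~$g$.
The interval $[u_p,b]$ contains at least $p+1$ slots that are $k$-high.
Hence, (C2) for the cuts at $a$ and~$b$ gives, for every $j<k$,
\[
  \varphi_a(j)\le a<u_1\le\varphi(j)\le g<u_p<\varphi_b(j).
\]
The new cut therefore defines regions on $(a,g]$ and $(g,b]$ whose job sets partition~$U$.
The state splits into the states of these two regions.

Cases~2 and~3 decrease $k$ or $|I|$, so the process ends with a decomposition of~$y^*$.
In each of its states, the job set is empty, a singleton, or of the form~\eqref{eq:U}.
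There are $(nT)^{O(w)}$ staircases.
By Lemma~\ref{lem:boundary}, the vector $\delta$ has at most $2w+3p$ nonzero entries, all in $[-m,m]$.
We can thus list a family of $(nT)^{O(w)}$ states that contains the decomposition.
Since $T=O(n^2p)$ and $w=O(p^2\log(np))$, Lemma~\ref{lem:dp} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We reduce from \textsc{3-Sat}.
Let $s$ be the number of variables plus the number of clauses of the given formula.
By the sparsification lemma~\cite{IPZ}, ETH implies that \textsc{3-Sat} cannot be decided in time $O(2^{\gamma_0s})$ for some constant $\gamma_0>0$.
Throughout this section, $q=1$.

\subsection{From Formulas to Vectors}

We adapt the textbook reduction to Subset Sum~\cite{CLRS}.
A parameter $b\ge1$ trades the dimension of the vectors against the size of their entries.
Set
\[
  D\coloneqq2b+2\qquad\text{and}\qquad R\coloneqq4^{\lceil2s/b\rceil}+4s.
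\]

\begin{lemma}\label{lem:vectors}
In time polynomial in $s$ and $b$, we can construct vectors $v_1,\dots,v_N\in[0,R]^D$ with $2s\le N\le3s$ and a target $\tau\in[0,sR]^D$ with the following properties.
\begin{enumerate}
\item[(a)] If the formula is satisfiable, then $\sum_{i\in K}v_i=\tau$ for some set $K$ of $s$ indices.
\item[(b)] If $\sum_ix_iv_i\ge\tau$ for some $x\in\ZZ_{\ge0}^N$ with $\sum_ix_i=s$, then the formula is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
We first define \emph{items}, which are strings of digits.
There is a \emph{selector} position for each variable and each clause, and a \emph{counter} position for each clause.
Each variable has two items, one per literal.
The item of a literal has a $1$ in the selector of its variable and in the counter of each clause containing the literal.
Each clause has three items, with a $1$ in its selector and with $0$, $1$, or $2$ in its counter.
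All other digits are zero.
The target string has a $1$ in every selector and a $3$ in every counter.

A satisfying assignment yields $s$ distinct items that add up to the target in every position.
Conversely, a multiset of items with this sum contains exactly one item per selector.
Its literals satisfy all clauses, since a clause item contributes at most $2$ to its counter.

Divide the at most $2s$ positions into $b$ groups of at most $\lceil2s/b\rceil$ positions.
For each item and for the target, the first $b$ coordinates are these groups, read as numbers in base~$4$.
Coordinate $b+1$ is the sum of all digits.
These values are at most~$R$.
For each of the $b+1$ values~$z$, append a coordinate equal to $R-z$ for an item and to $sR-z$ for the target.
This defines $v_i$ and~$\tau$, and (a) follows.

In~(b), the appended coordinates force equality in the first $b+1$ coordinates.
Add the items position by position, with multiplicities $x_i$ and without carrying.
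In each group, the result represents the same number as the target, so carrying turns it into the target string.
Every carry lowers the digit sum by~$3$.
By equality in coordinate $b+1$, no carry occurs.
Hence, the items add up to the target in every position.
\end{proof}

\subsection{From Vectors to Idle Machines}

Let $A_1,\dots,A_D$ be integers with $A_D=R+1$ and $A_\ell\ge A_{\ell+1}+R+1$ for $\ell<D$.
We specify them below.
The horizon consists of $N$ \emph{blocks} of slots, with one \emph{wall} slot before the first block, between any two blocks, and after the last block.
Every slot of a block has a \emph{type} in $[1,D]$.
For every~$\ell$, block~$i$ has exactly $A_\ell+v_{i\ell}$ slots of type at least~$\ell$.
Let $Y_\ell$ be the set of all slots of type at least~$\ell$, and set
\[
  H_\ell\coloneqq sA_\ell+\tau_\ell,\qquad H_{D+1}\coloneqq0,\qquad h_\ell\coloneqq H_\ell-H_{\ell+1}>0.
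\]
A set of jobs with windows in this horizon is \emph{suitable} for $m$ machines if the following holds.
\begin{enumerate}
\item[(S1)] In every schedule, all walls have load~$m$, and $\sum_{t\in Y_\ell}(m-|S_t|)\ge H_\ell$ for every~$\ell$.
\item[(S2)] If $X\subseteq Y_1$ contains exactly $h_\ell$ slots of type~$\ell$ for every~$\ell$, then some schedule has load $m-1$ on~$X$ and load~$m$ on the rest of the horizon.
\end{enumerate}

\begin{lemma}\label{lem:suitable}
A suitable set of jobs has a schedule of energy at most $P+m+s$ if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Suppose that the formula is satisfiable.
Let $X$ be the union of the blocks $i\in K$, for the set $K$ of Lemma~\ref{lem:vectors}(a).
Then $|X\cap Y_\ell|=sA_\ell+\tau_\ell=H_\ell$, so (S2) applies.
Power exactly the busy machines.
This takes $m$ wake-ups at the first wall and one after each of the $s$ chosen blocks, so the energy is $P+m+s$.

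Conversely, consider a schedule of energy at most $P+m+s$.
Lowering one value~$y_t$ by one saves one unit of energy and adds at most one wake-up.
Since $q=1$, we may assume that $y_t=|S_t|$ for all~$t$.
Let $m-x_i$ be the smallest load in block~$i$.
All walls have load~$m$, so there are at least $m+\sum_ix_i$ wake-ups, and hence $\sum_ix_i\le s$.
By~(S1),
\[
  \sum_ix_i(A_\ell+v_{i\ell})\ \ge\ \sum_{t\in Y_\ell}(m-|S_t|)\ \ge\ sA_\ell+\tau_\ell\qquad\text{for every }\ell.
\]
Increase $x_1$ until $\sum_ix_i=s$, which only increases the left-hand side.
Then $\sum_ix_iv_i\ge\tau$, and Lemma~\ref{lem:vectors}(b) applies.
\end{proof}

It remains to construct suitable jobs.
A \emph{filler} at slot~$t$ is a job of size one with window $\{t\}$.

\subsection{Long Jobs}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:long}]
Let $m\ge D$ and $A_\ell\coloneqq(D-\ell+1)(R+1)$, and order the slots within each block arbitrarily.
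Place $m$ fillers at each wall and $m-\ell$ fillers at each slot of type~$\ell$.
For each $\ell\in[1,D]$, add a job $z_\ell$ of size $|Y_\ell|-h_\ell$ whose window is the whole horizon.
This size is positive, since $h_\ell\le s(2R+1)<N(R+1)\le|Y_\ell|$.

For~(S2), process $z_\ell$ in all slots of~$Y_\ell$ except the slots of type~$\ell$ in~$X$.
For~(S1), the capacity that the fillers leave in~$Y_\ell$ is the sum of the types of its slots, which is
\[
  (\ell-1)|Y_\ell|+\sum_{\ell'\ge\ell}|Y_{\ell'}|.
\]
A job $z_{\ell'}$ uses at most $|Y_\ell|$ of this capacity if $\ell'<\ell$, and at most $|Y_{\ell'}|-h_{\ell'}$ if $\ell'\ge\ell$.
Thus, at least $\sum_{\ell'\ge\ell}h_{\ell'}=H_\ell$ remains unused, and the jobs are suitable.

The horizon has $O(sDR)$ slots, so $n$ and $p$ are $O(m^2sR)$.
For $b=s$ and $m=D$, all numbers are polynomial in~$s$.
By Lemma~\ref{lem:suitable}, the problem is strongly NP-hard.
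For fixed $m\ge6$, take $b\coloneqq\lfloor m/2\rfloor-1\ge m/4$.
Then $D\le m$ and $R\le4\cdot2^{16s/m}+4s$.
An algorithm with running time $O((np)^{\gamma m})$ would solve the resulting instance in time $s^{O(m)}2^{O(\gamma s)}$, where the constant in the last exponent does not depend on~$m$.
Constructing the instance, and the omitted factor polynomial in the input length, take time $s^{O(1)}2^{O(s/m)}$.
For a sufficiently small absolute constant~$\gamma$ and all $m$ above an absolute constant~$m_0$, this contradicts ETH.
For $6\le m\le m_0$, the bound only says that the running time, counted in full, cannot be $O((np)^{\gamma m})$.
This holds once $\gamma<1/m_0$, since already for unit jobs an algorithm needs time $\Omega(n)$ to output a schedule.
\end{proof}

\subsection{Jobs of Size One and Two}

A job of size two cannot span many slots of higher type, but it can pass work across one of them.
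We therefore interleave the types as in the sequence $1\,2\,1\,3\,1\,2\,1$, and we replace each long job by a chain of short jobs.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:short}]
Let $A_\ell\coloneqq4^{D-\ell}(R+1)$.
For $\ell<D$, we have $A_\ell\ge2(A_{\ell+1}+R)+1$.
Hence, every block has more slots of type~$\ell$ than of all higher types together.
We arrange a block by starting with its slots of type~$D$.
For $\ell=D-1,\dots,1$, we insert its slots of type~$\ell$, placing at least one at each end and between any two slots already arranged.
In the whole horizon, at most one slot of higher type then lies between two consecutive slots of type~$\ell$.

For every~$\ell$ and every two consecutive slots $t<t'$ of type~$\ell$, create $h_\ell$ jobs of \emph{level}~$\ell$ with window $[t,t']$.
They have size two if a slot of higher type lies between $t$ and~$t'$, and size one otherwise.
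In the \emph{reference schedule}, each of them runs in~$t$ and, if it has size two, in that slot of higher type.
Let $m$ be the number of these jobs plus~$H_1$.
Add fillers so that the reference schedule has load $m-h_\ell$ in the last slot of type~$\ell$, for every~$\ell$, and load~$m$ in all other slots.
In particular, each wall has $m$ fillers.

We verify~(S1).
The reference schedule leaves exactly $H_\ell$ units of capacity unused in~$Y_\ell$.
It therefore suffices to show that no job can have more slots in~$Y_\ell$ than it has in the reference schedule.
Fillers cannot move.
A job of level at least~$\ell$ already has all its slots in~$Y_\ell$.
The window of a job of lower level contains at most one slot of~$Y_\ell$, and if there is one, the job already runs there.

We verify~(S2).
Let $X_\ell$ be the set of the $h_\ell$ slots of type~$\ell$ in~$X$.
Start from the reference schedule.
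For every two consecutive slots $t<t'$ of type~$\ell$, move $|X_\ell\cap[1,t]|\le h_\ell$ of the jobs with window $[t,t']$ from $t$ to~$t'$.
No job runs twice in a slot.
A slot~$t$ of type~$\ell$ gains $|X_\ell\cap[1,t-1]|$ jobs.
If $t$ is not the last slot of its type, it loses $|X_\ell\cap[1,t]|$ jobs.
If it is the last one, its load started $h_\ell=|X_\ell\cap[1,t]|$ below~$m$.
In both cases, its new load is $m-1$ if $t\in X_\ell$, and $m$ otherwise.

Thus, the jobs are suitable.
The horizon, $m$, and $n$ are polynomial in $s\cdot4^DR$.
For $b\coloneqq\lceil\sqrt s\,\rceil$, the instance has size $2^{O(\sqrt s)}$ and can be constructed within the same time bound.
By Lemma~\ref{lem:suitable}, an algorithm with running time $n^{o(\log n)}$ would decide \textsc{3-Sat} in time $2^{o(s)}$, contradicting ETH.
\end{proof}

\section{Consequences and Extensions}\label{sec:extensions}

The decomposition of Section~\ref{sec:decomposition} applies to other objectives with the same feasibility constraints.
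In \emph{active-time scheduling}~\cite{CGK}, we minimize the number of slots with positive load.
In \emph{weighted preemptive throughput maximization}, the jobs have nonnegative weights, and we look for a set of jobs of maximum weight that can be scheduled with migration.

\begin{corollary}
For every fixed~$p$, both problems can be solved in time $n^{O(\log n)}$ when $m$ is part of the input.
\end{corollary}
\begin{proof}
For both objectives, slots that lie in the same windows are interchangeable.
It therefore suffices to keep $P$ slots from each of the at most $2n$ maximal intervals of such slots.
For active time, take $c_t(y,y')\coloneqq\min\{y',1\}$.

For throughput, take $c_t\coloneqq0$, and allow each job with $\alpha_j=p_j$ to be rejected at a cost equal to its weight.
The dynamic program now stores a profile together with a set of rejected jobs.
We use only splits with disjoint job sets, so the costs add up.
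Consider a canonical schedule of an optimal set of jobs, in which the rejected jobs have no slots.
Sections~\ref{sec:cuts} and~\ref{sec:decomposition} apply unchanged, since they only require each job to have at most $p$ slots.
Every leaf of the decomposition consists of one slot and no job, or of one job and no slot, and is solved directly.
\end{proof}

We do not know whether the exponent in Theorem~\ref{thm:short} can be made linear in~$p$.

\section*{AI disclosure}
This paper was written by Claude, an AI system.
Its proofs have not been checked by a human referee or by a proof assistant.

\appendix

\section{Shortening the Horizon}\label{app:horizon}

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
Fix a schedule.
Machine~$i$ must be powered in every slot of load at least~$i$.
Between two consecutive such slots $t<t'$, it either stays on or sleeps, so the least possible cost is $\min\{t'-t-1,q\}$.
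The minimum energy of the schedule is therefore $P+q\max_t|S_t|$ plus the sum of these terms over all machines.

A \emph{run} is a maximal interval of slots with positive load.
It has at most $P$ slots.
Take an optimal schedule with the fewest runs.
Shift one run, together with its jobs, by an integer offset.
The offsets for which it respects all windows and stays between the neighboring runs form a bounded interval.
On this interval, the energy is a concave function of the offset, so one of the two extreme offsets is also optimal.
At that offset, the run does not merge with a neighbor, by the choice of the schedule.
Hence, it contains a slot $r_j$ or~$d_j$.
Treating the runs one after another, we obtain an optimal schedule in which every slot of positive load is within distance~$P$ of a release date or a deadline.

Keep these $T=O(nP)=O(n^2p)$ slots and renumber them $1,\dots,T$.
The windows remain intervals.
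Let $g_t$ be the number of slots removed between the kept slots $t-1$ and~$t$, with $g_1\coloneqq0$.
Suppose that $y$ and $y'$ machines are powered in these two slots.
Each of the first $\min\{y,y'\}$ machines bridges the removed slots or sleeps through them, and each further machine powered in slot~$t$ needs a wake-up.
Thus, the cheapest transition costs
\[
  c_t(y,y')\coloneqq y'+q\cdot\max\{0,y'-y\}+\min\{y,y'\}\cdot\min\{g_t,q\}.\qedhere
\]
\end{proof}

\end{document}
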